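# Meanders of Every Order and Self-Similar Reconnection in the Standard Nontwist Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the standard nontwist map has meandering invariant tori of arbitrarily high order. Arbitrarily many of them can coexist with the same winding number, separating arbitrarily many chains of periodic orbits of a common winding number, for both odd and even periods. These phenomena occur on open sets of parameters. They follow from a self-similarity: on one side of the period-one reconnection the map contains arbitrarily accurate copies of its own second iterate, at any prescribed parameter values, and on the other side it contains copies of a Harper-type map. The proof includes the asymptotics of the exponentially small separatrix splittings at reconnection and uses no numerical computation.

**Invariant tori of nontwist maps can fold back on themselves, and several transport barriers can share one winding number. Simulations of the standard nontwist map have shown folds upon folds, and four island chains where two were expected. They suggest that the pattern may continue without end. We prove that neither the depth of the folding nor the number of barriers and chains has a bound. The reason is that the whole two-parameter family reappears inside a thin channel that opens when separatrices reconnect.**

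## I. Introduction

The *standard nontwist map* (SNM) $M=M_{a,b}$ of Ref. [1] is the area-preserving map of $\mathbb T\times\mathbb R$ given by

$$
y'=y-b\sin 2\pi x,\qquad x'=x+a(1-y'^2). \tag{1}
$$

We also use (1) on the plane. By a *torus* we mean an invariant circle that winds around the cylinder. Further definitions, and the two KAM theorems we use, are collected in Appendix A.

Howard and Hohs [2] estimated reconnection thresholds from an averaged Hamiltonian. Van der Weele *et al.* [3] described *meanders*, tori that are not graphs over $x$. Del-Castillo-Negrete *et al.* [4] studied the collisions of periodic orbits, and Shinohara and Aizawa [5] introduced indicator points and computed a fractal-like break-up diagram.

Wurm, Apte, Fuchss and Morrison [6] found numerically that the winding number profile of the SNM can have a valley. This produces four chains with one winding number, and meanders for both parities of the period. They also discussed second-order meanders and, following Simó [7] and Petrisor [8], raised the possibility of arbitrarily high orders.

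First-order meanders go back, as a mathematical construction, to Simó [7]. Figueras *et al.* [9] validated examples with computer assistance, and Koval and Nardi [10] treated a Rossby wave model.

Kaloshin, Koval and Pan [11] constructed meanders of all orders, including infinite order, for Hamiltonians with two degrees of freedom. Beyond first order they modify the perturbation by a suitably chosen analytic function. This freedom is not available in a given family such as (1). Li and Xiao [12] proved a first-order theorem for maps and list higher orders, for a large class of nontwist maps, as an open problem.

Our aim is to settle the question of high orders for the SNM itself. The order of a meander is defined in Sec. II A, directly in the coordinates $(x,y)$.

**Theorem 1.** *Let $k,N\ge1$. Every neighborhood of $(a,b)=(1,0)$ contains a nonempty open set of parameters for which $M$ has $2N$ disjoint analytic tori with the following properties.*

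1. *Each is a meander of order at least $k$.*
2. *Listed from bottom to top, their winding numbers alternate between two distinct Diophantine numbers $\omega'$ and $\omega''$.*

*For every rational $m/n$ between $\omega'$ and $\omega''$, with $n$ odd or even, there are then at least $2N-1$ periodic orbits of winding number $m/n$, separated from one another by these tori.*

The proof rests on a renormalization, Theorem 2, whose limits are the SNM itself and a Harper-type map.

Several of the tools are classical. The renormalization is a rigorous separatrix map in the spirit of Chirikov [13]. The uniform normal form and the upper bounds on the splitting follow Moser [14] and Fontich and Simó [15]. The analysis at a complex singularity is the method of Lazutkin and Gelfreich [16], recently applied to generalized standard maps in Ref. [17]. The idea of showing that a splitting constant is nonzero from the signs in a formal series comes from work on standard-like and Hénon maps [18]. We prove the versions needed for (1).

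Section II describes the map near the period-one reconnection. The renormalization is carried out in Sec. III, and Theorem 1 is proved in Sec. IV. Sections V and VI contain a discussion and conclusions. The normal form and the splitting formula are proved in Appendices B and C.

## II. Meanders and the period-one reconnection

### A. Order of a meander

A *run* of a continuous function $\phi:\mathbb R\to\mathbb R$ is an interval $[s,t]$ in whose interior $\phi$ lies strictly between $\phi(s)$ and $\phi(t)$. A run is rising or falling. A *nest of depth $n$* is a sequence of $n$ runs, alternately rising and falling, each contained in the interior of the preceding one. Its *direction* is that of its outermost run.

Nests persist, with their depth and direction, under small uniform changes of $\phi$. Indeed, one replaces the endpoints of each run by a closest pair of points at which the new function attains its minimum and maximum on that run.

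A torus is a *meander of order at least $k$* if the coordinate $x$, along its lift to the plane, has a nest of depth $k+1$. Thus a graph has order zero and the familiar meander has order one. Order two requires a backward stretch of the torus that itself contains a forward stretch, and so on. A meander of order at least $k$ meets some vertical line in at least $2k+1$ points.

### B. Scaling, symmetries and separatrices

For small $h>0$ and $\lambda$ near 1, put

$$
a=1+\frac{3h\lambda}{2\pi},\quad \ell=\Big(\frac{3h}{2\pi a}\Big)^{1/2},\quad b=2h\ell,\quad \theta=2\pi x,\quad y=\ell\,(u+h\sin\theta). \tag{2}
$$

The symmetry $S(x,y)=(x+\frac12,-y)$ becomes $S(\theta,u)=(\theta+\pi,-u)$. On the plane $M=S^2f$, where $f$ is given by

$$
v=u-h\sin\theta,\qquad \theta'=\theta+3h(\lambda-v^2),\qquad u'=v-h\sin\theta'. \tag{3}
$$

The map $f$ commutes with $S$ and is reversed by $R(\theta,u)=(-\theta,u)$. It differs by $O(h^3)$ from the time-$h$ map of the Hamiltonian

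$$
H_\lambda=3\lambda u-u^3-2\cos\theta ,
$$

and it has the hyperbolic fixed point $P=(0,\sqrt\lambda)$.

The flow reconnects at $\lambda=1$. Two separatrices then leave $P$:

- the loop $\Gamma_0$, which passes through $\Gamma_0(0)=(-\pi,2)$ and ends at $S^{-2}P$;
- the connection $\Gamma_1$, which passes through the indicator point $\Gamma_1(0)=(\pi/2,0)$ and ends at $SP$.

With $\Lambda=2\sqrt3$, $z=e^{\Lambda t}$ and $\epsilon=(-1)^{j+1}$, the separatrix $\Gamma_j(t)$ is

$$
u=\frac{1-\epsilon z}{\sqrt{1+\epsilon z+z^2}},\qquad \dot\theta=\frac{9\epsilon}{2\cosh\Lambda t+\epsilon}. \tag{4}
$$

Its singularities lie on the imaginary axis. The nearest ones are $\pm i\tau_j$, where

$$
\tau_0=\frac{\pi}{3\Lambda},\qquad \tau_1=2\tau_0 . \tag{5}
$$

### C. Time-energy charts

**Lemma 1.** *On a fixed complex neighborhood of $P$ there are real-analytic coordinates $(\xi,\eta)$ and a Hamiltonian $\tilde H(\xi\eta)$ whose flow*

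$$
\dot\xi=\nu(\xi\eta)\,\xi,\qquad \dot\eta=-\nu(\xi\eta)\,\eta
$$

*has $f$ as its time-$h$ map. The chart, its inverse, $\nu^{\pm1}$ and $(\tilde H')^{\pm1}$ are uniformly bounded and are continuous in $\lambda$. Moreover, $\tilde H\circ R=\tilde H$ and $\cosh(h\nu(0))=1+6\sqrt\lambda\,h^2$.*

The proof is in Appendix B.

The formula $\tilde H=\tilde H\circ f^{-n}$, with $nh$ bounded, extends $\tilde H$ to fixed complex neighborhoods of the arcs $\Gamma_j((-\infty,2])$. The extended vector field is uniformly bounded, and $f$ is still its time-$h$ map. Compare the Taylor expansions of the time-$h$ maps of $\tilde H$ and $H_\lambda$. The two vector fields differ by $O(h)$, and inserting this bound in the second-order terms improves it to $O(h^2)$.

We fix the additive constant by $\tilde H(\pi/2,0)=0$. Then $\tilde H=H_\lambda+O(h^2)$, and

$$
p:=\tilde H(P)=2(\lambda^{3/2}-1)+O(h^2) \tag{6}
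$$

is continuous in $\lambda$. From now on $|\lambda-1|\le C_0h^2$, where $C_0$ is so large that $p$ takes every value in $[-h^2,h^2]$. All estimates are uniform in such $\lambda$, and $o(1)$ refers to $h\to0$.

*Remark 1.* When $p=0$, the indicator point lies on the unstable manifold of $P$. This is the reconnection criterion of Ref. [5].

Let $\Psi_j(t,E)$ be the trajectory of $\tilde H$ with energy $E$ that crosses the vertical line through $\Gamma_j(0)$, near that point, at $t=0$. Extend it by

$$
\Psi_j(t+h,E)=f\,\Psi_j(t,E). \tag{7}
$$

The map $\Psi_j$ has Jacobian 1.

On each compact subset of $\{\operatorname{Re}t<0\}\cup\{|\operatorname{Im}t|<\tau_j\}$, and for $E$ in a small fixed disc, $\Psi_j$ is holomorphic and $O(h^2)$-close to the corresponding chart of $H_1$. To see this, follow the real trajectory back into the neighborhood of Lemma 1, flow there in imaginary time, and then apply (7) $O(1/h)$ times. In particular,

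$$
\Psi_j(t,0)=\Gamma_j(t)+O(h^2). \tag{8}
$$

The reversors $R_0=S^{-2}R$ and $R_1=SR$ fix $\Gamma_0(0)$ and $\Gamma_1(0)$, respectively, and preserve the vertical lines through them. Put

$$
\varrho_j(t,E)=(-t,(-1)^jE),\qquad \Psi_j^+=R_j\Psi_j\varrho_j .
$$

This is the chart attached to the saddle at which $\Gamma_j$ ends. It satisfies (7) and is $O(h^2)$-close to the same chart of $H_1$ as $\Psi_j$. Hence

$$
\Psi_j=\Psi_j^+T_j,\qquad T_j(t,E)=\big(t+A_j(t,E),\;E+B_j(t,E)\big). \tag{9}
$$

The functions $A_j,B_j$ are $h$-periodic in $t$, holomorphic, and $O(h^2)$ for $|\operatorname{Im}t|\le0.95\,\tau_j$ and $E$ in a fixed disc. By construction,

$$
A_j(0,E)=0,\qquad B_j(0,0)=0,\qquad T_j\varrho_jT_j=\varrho_j . \tag{10}
$$

### D. Passage near a saddle

Near $P$ we have $H_1\approx\theta^2-3(u-1)^2$. The incoming branch $R\Gamma_1$ lies at the lower left, $\Gamma_0$ at the upper left, and $\Gamma_1$ at the lower right. A trajectory of $\tilde H$ arriving along $R\Gamma_1$ therefore leaves along $\Gamma_0$ if $E>p$, and along $\Gamma_1$ if $E<p$. In the respective cases,

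$$
R\Psi_1(-t,E)=\Psi_j(t-L_j(E),E). \tag{11}
$$

In the chart of Lemma 1, the time between two fixed transversals is $\nu^{-1}\log|\xi_{\rm out}\eta_{\rm in}/\xi\eta|$. Also, $\xi\eta$ is $E-p$ times a nonvanishing analytic function. So the flight time has the form

$$
L_j(E)=-\alpha(E)\log|E-p|+\beta_j(E).
$$

Here $\alpha$ and $\beta_j$ are holomorphic and uniformly bounded on a fixed disc, and $\alpha(p)=\Lambda^{-1}+O(h^2)$.

For fixed real $E\ne0$ of the proper sign, $L_j(E)$ tends to the flight time for $H_1$. This determines all limit points of the normal family $(\alpha,\beta_j)$, so $\beta_j(0)$ tends to a constant $\beta_j^*$. Consequently, if $-h\log|p|$ stays between two positive constants,

$$
L_j(0)=-\Lambda^{-1}\log|p|+\beta_j^*+o(1), \tag{12}
$$

$$
L_j(E)=L_j(0)+\frac1\Lambda\Big(\frac Ep+\frac{E^2}{2p^2}\Big)+O(h^{3/2})\quad\text{for } E/p=O(h^{1/2}). \tag{13}
$$

Equation (13) also holds for the analytic continuation to complex $E$.

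Put $\Pi_j(t,E)=(t-L_j(E),E)$ and $\iota(t,E)=(t,-E)$. For $|E|<|p|$, Eq. (11) and its image under $R$ give

$$
\Psi_1^+=S\Psi_0\Pi_0\iota,\qquad \Psi_0^+=S^{-2}\Psi_1\Pi_0\qquad(p<0), \tag{14}
$$

$$
\Psi_1^+=S\Psi_1\Pi_1\iota\qquad(p>0). \tag{15}
$$

### E. Splitting of the separatrices

Let $q_j=e^{-1.8\pi\tau_j/h}$. For $|\operatorname{Im}t|\le\tau_j/20$, the $n$th harmonics of $A_j$ and $B_j$ are $O(q_j^{|n|})$. With (10) and Cauchy's estimate in $E$, this gives

$$
A_j=O(q_j),\qquad B_j(t,0)=O(q_j),\qquad B_j(t,E)=B_j(t,0)+O(h^2|E|). \tag{16}
$$

**Proposition 1.** *There is a constant $\Theta>0$ such that, for bounded $\operatorname{Im}x$,*

$$
B_0(hx,0)=\delta_0\,(\sin2\pi x+o(1)),\qquad B_1(hx,0)=\delta_1\,(1-\cos2\pi x+o(1)).
$$

*The numbers $\delta_j$ are real, continuous in $\lambda$, and satisfy*

$$
|\delta_j|=(\Theta+o(1))\,h^{-3/2}e^{-2\pi\tau_j/h}. \tag{17}
$$

*Proof.* Appendix C shows that the first harmonic of $B_j(\cdot,0)$ has the amplitude on the right of (17). This is much larger than $q_j^2/h$, so the higher harmonics are negligible.

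The last identity in (10), together with (16), gives

$$
B_j(-t,0)=-(-1)^jB_j(t,0)+O\big(q_j^2/h+h^2|B_j(t,0)|\big).
$$

To leading order the first harmonic is therefore a sine for $j=0$ and a cosine for $j=1$. Take $\delta_0$ and $-\delta_1$ to be the corresponding Fourier coefficients. The mean is then fixed by $B_j(0,0)=0$. ∎

## III. Renormalization near reconnection

Besides the SNM we need the Harper-type map $Q_{\sigma,\kappa}$, defined by

$$
y'=-y-\kappa\cos2\pi x,\qquad x'=x+\sigma+y'. \tag{18}
$$

**Theorem 2.** *Let $G_*$ be one of the following maps:*

- *(I) $G_*=S\circ M_{a_*,b_*}$, with any $a_*>0$ and $b_*\ne0$;*
- *(II) $G_*=Q_{\sigma,\kappa}$, with any real $\sigma$ and $\kappa\neq0$.*

*For each small $h$ there are a value $\lambda=1+O(h^2)$, an integer $n_h\to\infty$, and real-analytic maps $\Phi_h$ and $G_h$ with these properties. The map $\Phi_h$ has constant nonzero Jacobian. The map $G_h$ has Jacobian $-1$ and commutes with $x\mapsto x+1$. On any given strip $|y|\le Y$, for small $h$,*

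$$
f\,\Phi_h(x,y)=\Phi_h(x+1,y),\qquad S^{\pm1}\Phi_h=\Phi_hG_h, \tag{19}
$$

*with the upper sign in case (I) and the lower sign in case (II). Finally,*

$$
G_h+(n_h,0)\longrightarrow G_*\quad\text{uniformly on compact subsets of }\mathbb C^2 .
$$

Since $S^2$ is one turn around the cylinder, $G_h^2$ is the return map for one full turn. In case (I) it tends, on the cylinder, to $M_{a_*,b_*}^2$. The next three subsections prove the theorem.

### A. The reconnected side

Let $p<0$. Equations (9) and (14) give

$$
S\Psi_0=\Psi_0\circ(\Pi_0\,\iota\,T_1\,\Pi_0\,T_0). \tag{20}
$$

Put $t=hx$ and $E=-\delta_0y/b_*$. Let $\Phi_h$ be $\Psi_0$, and $G_h$ the map in parentheses, both written in the variables $(x,y)$. Suppose that

$$
p=-\frac{|\delta_0|\,(1+o(1))}{|b_*|\sqrt{\Lambda a_*h}}. \tag{21}
$$

For bounded $y$ we then have $E/p=O(h^{1/2})$.

By (16) and Proposition 1, the map $T_0$ changes $x$ by $o(1)$. It changes $E$ into $E_1=-\delta_0y_1/b_*$, where

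$$
y_1=y-b_*\sin2\pi x+o(1).
$$

After $\Pi_0$ we have $\operatorname{Im}t=O(h^{1/2})$, so (16) applies to $T_1$. Because $\tau_1=2\tau_0$, we have $q_1=o(h^2\delta_0)$. Thus $T_1$ changes $x$ by $o(1)$, and changes $E_1$ into $E_2=E_1+O(h^2\delta_0)$.

The linear terms in (13) now cancel between the two saddle passages:

$$
\frac{L_0(E_1)+L_0(-E_2)}h=\frac{2L_0(0)}h+\frac{E_1^2}{\Lambda hp^2}+O(h^{1/2})
=\frac{2L_0(0)}h+a_*y_1^2+o(1).
$$

Hence

$$
G_h(x,y)=\big(x-2L_0(0)/h-a_*y_1^2,\;-y_1\big)+o(1).
$$

This is the limit required in case (I), provided that

$$
-2L_0(0)/h\equiv a_*+\tfrac12\pmod 1. \tag{22}
$$

### B. The other side

Let $p>0$. Equations (9) and (15) give

$$
S^{-1}\Psi_1=\Psi_1\circ(\Pi_1\,\iota\,T_1).
$$

Suppose that

$$
p=\frac{|\delta_1|\,(1+o(1))}{\Lambda|\kappa|h}. \tag{23}
$$

Define $\Phi_h$ and $G_h$ as before, now using $\Psi_1$ and the variables

$$
t=h(x+x_0),\qquad E=-\tfrac12\delta_1-\Lambda hp\,y .
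$$

Here $x_0=0$ if $\kappa\delta_1>0$, and $x_0=\frac12$ otherwise. For bounded $y$ we have $E/p=O(h)$. Proposition 1, (13) and (16) give

$$
y'=-y-\kappa\cos2\pi x+o(1),\qquad x'=x-\frac{L_1(0)}h+\frac{\delta_1}{2\Lambda hp}+y'+o(1).
$$

This is the limit required in case (II), provided that

$$
-\frac{L_1(0)}h+\frac{\delta_1}{2\Lambda hp}\equiv\sigma\pmod1. \tag{24}
$$

### C. Choice of the parameter

In each case two conditions must be met with the single parameter $\lambda$. By (17), condition (21) or (23) says that $p=p_*(h)(1+o(1))$, where $p_*(h)$ is exponentially small and independent of $\lambda$.

Fix $\varepsilon>0$. By (6) and continuity, there is an interval of $\lambda$ on which $p$ passes from $p_*$ to $(1+\varepsilon)p_*$ while staying between these values. By (12), the values of $L_j(0)/h$ at its two ends differ by

$$
\frac{\log(1+\varepsilon)+o(1)}{\Lambda h}\longrightarrow\infty .
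$$

The second term in (24) stays bounded. So for small $h$ the intermediate value theorem gives a $\lambda$ in this interval that satisfies (22), or (24). Letting $\varepsilon$ tend to zero sufficiently slowly with $h$ completes the proof of Theorem 2. ∎

## IV. Meanders of high order and multiple chains

A torus is *regular* if it is analytic, carries a Diophantine rotation, and has nonzero twist (Appendix A). An *alternating family* consists of $2N$ disjoint regular tori whose winding numbers alternate between two distinct values.

### A. Transfer of tori

**Lemma 2.** *Suppose that $G_*^2$ has an alternating family. For small $h$, the SNM with the parameters of Theorem 2 has one too. The torus $\hat\gamma$ corresponding to $\gamma$ is $\Phi_h\circ\gamma_h$, where $\gamma_h\to\gamma$ uniformly as parametrized curves.*

*Proof.* Since $G_h$ has Jacobian $-1$, it changes the action $\oint y\,dx$ of a loop around the cylinder into a constant minus that action. So $G_h^2$ is exact. By theorem (K1) of Appendix A, each $\gamma$, of winding number $\omega$, continues to a regular torus $\gamma_h$ of $G_h^2$, of winding number $\rho=\omega-2n_h$.

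Let $\mathcal A\subset\mathbb R^2$ be the closed strip between the two extreme tori. We claim that $\Phi_h$ is injective on $\mathcal A$. The strip is invariant under $G_h^2$, so the description in Sec. III applies for all time to the $f$-orbit of any point of $\Phi_h(\mathcal A)$. In case (I) the orbit follows the arcs $S^n\Gamma_0$ and $S^n\Gamma_1$, $n\in\mathbb Z$. In case (II) it follows the arcs $S^n\Gamma_1$.

Each arc is traversed once. The orbit therefore passes only once near the point $\Gamma_j(0)$ at which $\Phi_h$ is centered. There the chart is injective and $x$ increases by 1 at each step. So the orbit meets $\Phi_h(\mathcal A\cap\{0\le x<1\})$ exactly once, and the claim follows from the first identity in (19).

By (19), $\Phi_h$ embeds the annulus $\mathcal A/G_h^2$ in the original cylinder, and its image winds around the cylinder. The curves $\hat\gamma$ are thus disjoint tori of $M$, in the same or the reversed order. Their winding numbers are $1\pm1/\rho$, which are Diophantine and alternate.

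It remains to check the twist. Choose a transversal field $\mathbf n$ along $\gamma_h$ for which the twist function of $G_h^2$ is a constant $c\ne0$. The field

$$
\mathbf n_1(\varphi)=\mathbf n(\varphi)+(c\varphi/\rho)\,\gamma_h'(\varphi)
$$

is invariant under $G_h^2$, so it descends to $\hat\gamma$. The translation $x\mapsto x+1$ sends it to $\mathbf n_1-(c/\rho)\gamma_h'$. Hence the twist of $\hat\gamma$ is a nonzero multiple of $c$. ∎

### B. Many tori with one winding number

**Lemma 3.** *For small $\sigma>0$, the map $Q_{\sigma,\sigma}^2$ has an alternating family for every $N$.*

*Proof.* Put $g(x)=x-\frac1{4\pi}\sin2\pi x$. Eliminating $y$ from (18) gives

$$
x_{n+1}-x_{n-1}=2\sigma g'(x_n).
$$

In the variables $x$ and $\bar x=x-\sigma-y$, the map $Q^2$ is therefore $O(\sigma^2)$-close to the time-$2\sigma$ map of the Hamiltonian flow

$$
\dot{\bar x}=g'(x),\qquad \dot x=g'(\bar x).
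$$

Every level curve $g(x)-g(\bar x)=\mathcal E$ winds around the cylinder. Let $\mu=(g^{-1})'$, which is 1-periodic and nonconstant. The period of the level curve is

$$
\mathcal T(\mathcal E)=\int_0^1\mu(s)\,\mu(s-\mathcal E)\,ds=\sum_n|\hat\mu_n|^2\cos2\pi n\mathcal E ,
$$

and this is not constant.

Choose two levels with different periods and with $\mathcal T'\ne0$. In action-angle variables, theorem (K2) gives two regular tori of $Q^2$ with different winding numbers. On the plane, $Q^2$ commutes with $y\mapsto y+1$. Widely spaced vertical translates of the two tori, taken in turn, form the required family. ∎

### C. Growth of the order

**Lemma 4.** *In case (I) of Lemma 2, the following hold for small $h$.*

1. *If $x$ has a nest of depth $n$ along $\gamma$, then $y$ has nests of depth $n$ of both directions along $\hat\gamma$.*
2. *If $y$ has nests of depth $n$ of both directions along $\gamma$, then $x$ has a nest of depth $n+1$ along $\hat\gamma$.*

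*Proof.* Let $(x(s),y(s))$ be a compact piece of $\gamma$ that contains the given nests. Every integer translate of the corresponding piece of $\gamma_h$ lies on $\gamma_h$.

(1) Translate by an integer $m$ with $hm=\pm1+O(h)$. Let $u_0(t)$ be the second component of $\Gamma_0(t)$. On the image of this piece, the original vertical coordinate divided by $\ell$ equals

$$
u+h\sin\theta=\text{const}+h\,\big(\dot u_0(\pm1)\,x(s)+o(1)\big).
$$

Since $\dot u_0(1)=-\dot u_0(-1)\ne0$, the two choices of sign give nests of both directions.

(2) By (11), $\Psi_0(t,E)=R\Psi_1(-t-L_0(E),E)$. Translate by an integer $m$ with $hm+L_0(0)=O(h)$. By (13) and (21),

$$
-t-L_0(E)=\pm(a_*h/\Lambda)^{1/2}\,(y(s)+o(1)).
$$

Since $\dot\theta=3$ at $\Gamma_1(0)$, on the image of this piece we have

$$
\theta=-\frac\pi2\mp3\,(a_*h/\Lambda)^{1/2}\,(y(s)+o(1)).
$$

So $\theta$ has nests of depth $n$ of both directions along $\hat\gamma$.

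Orient $\hat\gamma$ so that $\theta$ goes from $-\infty$ to $+\infty$, and take the falling nest. For large $X$, the last time before it at which $\theta=-X$ and the first time after it at which $\theta=X$ bound a rising run. Adding this run gives a nest of depth $n+1$. ∎

*Proof of Theorem 1.* Lemma 3 and case (II) of Lemma 2 give parameters $a,b>0$ for which the SNM has an alternating family. Along each of its tori, $x$ has a nest of depth 1.

An alternating family of $M_{a,b}$ is also one of $(SM_{a,b})^2=S^2M_{a,b}^2$. We may therefore take $(a_*,b_*)=(a,b)$ and apply case (I) of Lemma 2. Do this $2k$ times in succession, choosing $h$ sufficiently small each time. By Lemma 4, every two steps increase the depth of the nests of $x$ by at least one. All $2N$ final tori thus have order at least $k$.

The last $h$ can be arbitrarily small, so the final parameters are arbitrarily close to $(1,0)$. By (K1) and the persistence of nests, the conclusions hold on an open set around them.

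Finally, consecutive tori bound $2N-1$ invariant annuli with boundary winding numbers $\omega'$ and $\omega''$. By the Poincaré–Birkhoff theorem [19], each annulus contains a periodic orbit of every rational winding number between these two. ∎

## V. Discussion

Both limits in Theorem 2 come from the passage of an orbit near two saddles that have opposite shear.

- On the reconnected side, the orbit follows loops and connections in turn. By (5) and (17), the splitting of a connection is roughly the square of that of a loop. The two saddles joined by a connection therefore act together. Their linear shears cancel, leaving a quadratic winding number profile, and the loop supplies a sinusoidal kick. These are the two ingredients of (1).
- On the other side, the orbit follows only connections, and the kick acts between the two opposite shears. The limit is periodic in the energy, so the hills and valleys of the winding number profile repeat as often as one likes.

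The copies occur for $|p|$ of order $h^{-2}\exp(-\pi^2/(3\sqrt3\,h))$ in case (I), and for still smaller $|p|$ in case (II). One turn around the cylinder takes on the order of $h^{-2}$ iterations. Scans of parameter space will easily miss such windows.

Reference [6] suggests that the fine structure of the break-up diagram reflects reconnections on ever smaller scales. Theorem 2 gives a precise statement in this direction: every finite configuration of regular tori that occurs for some $a>0$, $b\neq0$ occurs again inside the meandering channel of the period-one reconnection. We make no claim about the exact shape of the break-up boundary.

*Remark 2.* If $a,a'>0$ differ by an integer and $ab^2=a'b'^2$, a rescaling of $y$ conjugates $M_{a,b}$ to $M_{a',b'}$ on the cylinder. Taking $a'=a-1$ in (2) gives $b'=2h/\sqrt\lambda$. So Theorem 1 also holds near $(0,0)$, within the range $0<a<1$.

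*Remark 3.* By (K1), for each $k$ and $N$ the conclusions persist under all sufficiently small analytic exact area-preserving perturbations, including those that break the symmetries of the SNM.

## VI. Conclusion

We have shown that the SNM has meanders of arbitrarily high order, and arbitrarily many tori and mutually separated periodic chains with a common winding number. The two phenomena occur together on open sets of parameters, with no modification of the map.

Two questions remain open. First, our parameters depend on $k$, so we do not obtain a single SNM with a meander of infinite order like those constructed for Hamiltonians in Ref. [11]. Second, we expect the same renormalization at reconnections of higher odd period. Proving it would require showing that the corresponding splitting constants are nonzero.

## Appendix A: Basic definitions and KAM theorems

The *winding number* of an orbit on the plane is $\lim x_n/n$. An area-preserving map of an annulus is *exact* if it preserves $\oint y\,dx$ along loops around the annulus. The SNM is exact.

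Let a torus of a map $F$ have an analytic parametrization $\gamma$ with

$$
\gamma'\neq0,\qquad \gamma(\varphi+1)=\gamma(\varphi)+(1,0),\qquad F\gamma(\varphi)=\gamma(\varphi+\omega),
$$

where $\omega$ is Diophantine. For a periodic analytic field $\mathbf n$ with $\det(\gamma',\mathbf n)=1$, write

$$
DF\,\mathbf n(\varphi)=\mathbf n(\varphi+\omega)+c(\varphi)\,\gamma'(\varphi+\omega).
$$

The mean of the twist function $c$ is the *twist*. It does not depend on $\mathbf n$, and $\mathbf n$ can be chosen to make $c$ constant. The torus is *regular* if the twist is nonzero.

We use two standard theorems on real-analytic exact area-preserving maps.

**(K1)** (Ref. [20].) If $F$ has a regular torus, then every map sufficiently close to $F$ on a fixed complex neighborhood of that torus has a regular torus with the same winding number. Its parametrization tends to the original one, in a complex strip, as the perturbation tends to zero.

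**(K2)** (Small twist theorem, Ref. [21].) Suppose that, on a fixed complex domain,

$$
(\varphi,I)\mapsto(\varphi+\sigma\,\varpi(I),\,I)+O(\sigma^2),\qquad \varpi'(I_0)\ne0 .
$$

For small $\sigma$ there is an analytic torus carrying a Diophantine rotation by $\sigma\varpi(I_0)+o(\sigma)$. Its parametrization tends to $\varphi\mapsto(\varphi,I_0)$ in a complex strip.

Substitution in the definition shows that the twist of this torus is $\sigma\varpi'(I_0)+o(\sigma)$, so the torus is regular.

## Appendix B: Proof of Lemma 1

In linear coordinates that diagonalize $Df(P)$,

$$
f=(\mu\xi+hg_1,\;\mu^{-1}\eta+hg_2),\qquad \mu=e^{h\Lambda'},\qquad \cosh h\Lambda'=1+6\sqrt\lambda\,h^2 .
$$

The $g_l$ vanish to second order and are uniformly bounded. After a fixed dilation they are as small as we wish on a large bidisc.

We work in the Banach algebra of power series with absolutely summable coefficients. Let $[\phi]_m$ be the sum of the terms $\xi^r\eta^s$ of $\phi$ with $r-s=m$. We seek

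$$
C=(\xi+\phi_1,\;\eta+\phi_2),\qquad F_\nu=(e^{h\nu}\xi,\;e^{-h\nu}\eta),\qquad \nu=\nu(\xi\eta),
$$

with $\phi_l$ vanishing to second order, $[\phi_1]_1=[\phi_2]_{-1}=0$, and

$$
\begin{aligned}
(e^{mh\nu}-\mu)[\phi_1]_m&=h[g_1\circ C]_m &&(m\ne1),\\
(e^{mh\nu}-\mu^{-1})[\phi_2]_m&=h[g_2\circ C]_m &&(m\ne-1),\\
(e^{h\nu}-\mu)\,\xi&=h[g_1\circ C]_1 .
\end{aligned}
$$

Let $\|\nu-\Lambda'\|\le\Lambda'/4$ and $m\ne\pm1$, respectively. Then either $e^{h(m\nu\mp\Lambda')}$ or its inverse has norm at most $e^{-h\Lambda'/2}$. A geometric series shows that $h(e^{mh\nu}-\mu^{\pm1})^{-1}$ is bounded uniformly in $m$ and $h$. By Cauchy's estimate it is also uniformly Lipschitz in $\nu$ on a smaller ball.

Solve the last equation for $\nu$ by taking a logarithm. The system is then a uniform contraction for $(\phi_1,\phi_2,\nu-\Lambda')$. Its solution is small, real and continuous in $\lambda$, and $\nu(0)=\Lambda'$.

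We now have $fC-CF_\nu=(0,\eta\,k(\xi\eta))$ for some function $k$. Integrate the action form $\xi\,d\eta$ over the images of a loop $\{\xi\eta=I,\ |\xi|=\text{const}\}$. The maps $fC$ and $C$ give the same value because $f$ preserves area. The maps $CF_\nu$ and $C$ give the same value by Cauchy's theorem on the curve $\xi\eta=I$. But the values for $fC$ and $CF_\nu$ differ by $-2\pi i\,I\,e^{h\nu}k(I)$. Hence $k=0$.

An $F_\nu$-invariant power series depends only on $\xi\eta$. This applies to $\det DC$, so the vector field $\nu(\xi\partial_\xi-\eta\partial_\eta)$ is Hamiltonian, with $\tilde H'$ a constant multiple of $\nu\det DC$.

It also applies to $\tilde H\circ R$. The flow of $\tilde H\circ R$ thus has the same form, with a real function $\tilde\nu$ in place of $\nu$. Its time-$h$ map is $Rf^{-1}R=f$. So $\tilde\nu=\nu$, and $\tilde H\circ R=\tilde H$. ∎

## Appendix C: The splitting amplitude

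We prove that the first harmonic of $B_j(\cdot,0)$ has the amplitude in (17). Fix $j$, and write $\tau=\tau_j$ and $q=q_j$.

### 1. Approach to the singularity

Put $t=i(\tau-hr)$. The step $t\mapsto t+h$ becomes $r\mapsto r+i$, and the real $t$-axis becomes the line $\operatorname{Re}r=\tau/h$. With $\tilde\psi=\psi-\frac32\log h$, define $Z=(w,\psi)$ by

$$
(\theta,u)=(-\pi-i\tilde\psi,\;h^{-1/2}w)\quad(j=0),\qquad
(\theta,u)=(\tfrac\pi2+i\tilde\psi,\;-ih^{-1/2}w)\quad(j=1).
$$

In both cases (3) becomes

$$
\hat w=w-\tfrac i2U(\psi),\qquad \psi'=\psi-3i(\hat w^2+\epsilon\lambda h),\qquad w'=\hat w-\tfrac i2U(\psi'), \tag{C1}
$$

where $U=e^\psi+\epsilon h^3e^{-\psi}$. For $h=0$ we call this the *inner map*. It does not depend on $j$.

Let $Z^-(r)$ and $Z^+(r)$ be the solutions of (C1) given by $\Psi_j(t,0)$ and $\Psi_j^+(t,0)$. By (4), for a small fixed $s_0$ and $|hr|\le2s_0$, the separatrix $\Gamma_j$ has

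$$
w=(2r)^{-1/2}(1+O(hr)),\qquad e^\psi=(2r)^{-3/2}(1+O(hr)). \tag{C2}
$$

Let $d(r)$ be the difference between $Z^-$ and $\Gamma_j$ in the coordinates $(\log w,\psi)$. If $w$ and $e^\psi$ are scaled by their sizes in (C2), then (C1) is a second-order scheme, with step of size $1/|r|$, for a uniformly analytic vector field. Linearizing at (C2) therefore gives, while $d$ is small,

$$
d(r+i)=\Big(1-\frac{iJ}r\Big)d(r)+O\Big(\big(h+|r|^{-2}+|d|/|r|\big)|d|+|r|^{-m-1}\Big), \tag{C3}
$$

with

$$
m=2,\qquad J=\begin{pmatrix}-1/2&1/2\\3&0\end{pmatrix}.
$$

The eigenvalues of $J$ are $1$ and $-3/2$.

Iterate upward along a vertical line, from $r_0$ to a point $r$ with $\operatorname{Im}r\le0$ and $|r|\ge r_*$, where $r_*$ is large. Along the line, $|r-in|^2\ge|r|^2+n^2$. In an eigenbasis of $J$, the product of the linear factors from any intermediate point $r'$ to $r$ is $O(|r'|/|r|)$. The sum of $h+|r'|^{-2}$ along the line is bounded. The discrete Gronwall inequality, applied to $|rd|$, gives

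$$
|r\,d(r)|\le C\big(|r_0\,d(r_0)|+|r|^{1-m}\big), \tag{C4}
$$

as long as $|rd|\le1$ at the earlier points.

Start at $\operatorname{Im}r_0=-s_0/h+O(1)$, where $d=O(h^2)$ by (8). For large $r_*$ the condition $|rd|\le1$ is maintained by (C4), and we obtain

$$
d(r)=O(|r|^{-2})\quad\text{for}\quad |r|\ge r_*,\quad |\operatorname{Re}r|\le s_0/h,\quad -s_0/h\le\operatorname{Im}r\le0. \tag{C5}
$$

A bounded number of further steps extends this to any fixed upper bound on $\operatorname{Im}r$. Iterating downward gives the same estimate for $Z^+$ in the reflected region.

By Montel's theorem, $Z^-$ has limit points as $h\to0$. Each solves the inner map and agrees, in logarithmic coordinates, with the leading terms of (C2) up to $O(|r|^{-2})$. The difference of two such solutions satisfies (C3) with $h=0$ and without the last term. Letting $r_0\to-i\infty$ in (C4) shows that it vanishes.

Thus $Z^\pm$ converge to uniquely determined inner solutions $Z_0^\pm=(w_0^\pm,\psi_0^\pm)$. These are the same for $j=0$ and $j=1$.

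Put $\chi^\pm=\psi_0^\pm+\frac32\log2r$. The inner equations are invariant under $(r,w,e^\psi)\mapsto(-r,-iw,ie^\psi)$, so uniqueness gives

$$
\chi^+(r)=\chi^-(-r). \tag{C6}
$$

### 2. The formal solution

With $V(r+i/2)=\hat w(r)$ and $D=-d/dr$, the inner equations become

$$
2\sin(D/2)\,V=e^\psi,\qquad 2\sin(D/2)\,\psi=3V^2 .
$$

For formal series they are equivalent to

$$
DV=\sum_{n\ge0}c_nD^{2n}e^\psi,\qquad D\psi=3\sum_{n\ge0}c_nD^{2n}V^2,
$$

where $\sum c_nz^{2n}=(z/2)/\sin(z/2)$. Here $c_0=1$, and for $n\ge1$

$$
c_n=2(1-2^{1-2n})\,\zeta(2n)\,(2\pi)^{-2n}\ge(2\pi)^{-2n}.
$$

Substitute

$$
V=(2r)^{-1/2}\Big(1+\sum_{n\ge1}v_nr^{-2n}\Big),\qquad \psi=-\tfrac32\log2r+\sum_{n\ge1}\chi_nr^{-2n}.
$$

At order $n$ we get

$$
(4n+1)v_n-\chi_n=X_n,\qquad 2n\chi_n-3v_n=Y_n .
$$

The operator $D$ preserves the positivity of coefficients of negative powers of $r$. So $X_n$ and $Y_n$ are polynomials with nonnegative coefficients in the earlier $v_l$ and $\chi_l$. The constant term of $Y_n$ is $\frac32c_n(2n)!$.

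The matrix of this system has determinant $(2n-1)(4n+3)>0$, and its inverse has positive entries. By induction, all $v_n$ and $\chi_n$ are positive. The second equation then gives

$$
\chi_n\ge\tfrac32\,(2n-1)!\,(2\pi)^{-2n}. \tag{C7}
$$

Recover $w$ from $w=\frac12[V(r+i/2)+V(r-i/2)]$. The difference between $Z_0^-$ and a long truncation of the formal solution satisfies (C3), with $h=0$ and with $m$ as large as we like. By (C4) with $r_0\to-i\infty$, the series $\sum\chi_nr^{-2n}$ is the asymptotic expansion of $\chi^-$, uniformly in $\operatorname{Im}r\le0$.

### 3. The difference of the two solutions

In the rest of this appendix we write $r=x+iy$, with $y$ bounded and $r_*\le x\le X:=\tau/h+1$. The estimates above hold for any fixed bound on $y$, so we may narrow this strip when necessary.

Put

$$
\Delta=\big(r^{1/2}(w^+-w^-),\;\psi^+-\psi^-\big).
$$

By (8), (C2) and (C5), $\Delta$ is bounded. Both solutions have $w=O(x^{-1/2})$, and both terms of $U$ are $O(x^{-3/2})$. Subtracting the equations (C1) gives

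$$
\Delta(r+i)-\Delta(r)=O(|\Delta(r)|/x). \tag{C8}
$$

For a holomorphic function $g$, apply the residue theorem on the rectangle $r_*\le\operatorname{Re}z\le X$, $|\operatorname{Im}z-y|\le\frac12$:

$$
g(r)=-i\int_{\text{vertical sides}}\frac{g(z)\,dz}{1-e^{2\pi(r-z)}}
+i\int_{r_*}^X\frac{g(s+iy+\frac i2)-g(s+iy-\frac i2)}{1+e^{2\pi(x-s)}}\,ds. \tag{C9}
$$

Let $\mathsf m(x)=\max_{|y|\le1/2}|\Delta(x+iy)|$. By (C8), this controls $\Delta$ for all bounded $y$. For $r_*+1\le x\le X-1$, Eqs. (C8) and (C9) give

$$
\mathsf m(x)\le C\,\mathsf m(r_*)\,e^{-2\pi(x-r_*)}+C\,\mathsf m(X)+\frac C{r_*}\int_{r_*}^X\frac{\mathsf m(s)\,ds}{1+e^{2\pi(x-s)}} .
$$

Multiply by $e^{5x}$ and take the supremum. The function $e^{5s}/(1+e^{2\pi s})$ is integrable on $\mathbb R$, so the integral term can be absorbed once $r_*$ is fixed large enough. What remains is bounded by the values of $e^{5x}\mathsf m(x)$ on the two end intervals of length 1.

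These values are bounded at the left end. They are also bounded at the right end, because there $\mathsf m=O(q)$ by (16), and $5<1.8\pi$. Hence

$$
\Delta=O(e^{-5x}), \tag{C10}
$$

uniformly in $h$. The same bound holds for the inner solutions.

We also need the following consequence of (C9).

**Lemma 5.** *Let $g$ be holomorphic on the half-strip and tend to zero as $x\to\infty$. Suppose that $g(r+i)-g(r)=O(e^{-\kappa x})$ with $2\pi<\kappa<4\pi$. Then $g=ce^{-2\pi r}+O(e^{-\kappa x})$ for some constant $c$.*

*Proof.* Let $X\to\infty$ in (C9). With $W=e^{2\pi(r-z)}$, the kernel on the contour is

$$
-W^{-1}+O\big(\min(|W|^{-1},|W|^{-2})\big).
$$

The first term gives $c(y)e^{-2\pi r}$, and the remainder gives $O(e^{-\kappa x})$. The function $c(y)$ is a uniform limit of horizontal translates of the holomorphic function $e^{2\pi r}g$. It is therefore holomorphic in $r$, and so constant. ∎

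### 4. The first harmonic

Define

$$
\Omega=\det(\partial_rZ^-,\;Z^+-Z^-).
$$

The map (C1) has Jacobian 1, and its second derivatives are bounded on the segment between $Z^-$ and $Z^+$. So (C10) gives

$$
\Omega(r+i)-\Omega(r)=O(e^{-10x}).
$$

By Lemma 5, the corresponding function for the inner solutions is

$$
\Omega_0=\Theta_*e^{-2\pi r}+O(e^{-10x}) \tag{C11}
$$

for some constant $\Theta_*$.

Now put $F(x)=\int_0^1e^{2\pi(x+iy)}\,\Omega(x+iy)\,dy$. Then

$$
F'(x)=-ie^{2\pi x}\,[\Omega(x+i)-\Omega(x)]=O(e^{-3x}),
$$

so $F(\tau/h)=F(x)+O(e^{-3x})$. Letting first $h\to0$ and then $x\to\infty$ shows that $F(\tau/h)\to\Theta_*$.

On the line $x=\tau/h$ we have $t=hy$. There (9) and (16) give

$$
\Omega=\upsilon\,h^{3/2}B_j(hy,0)+O(q^2),
$$

where $\upsilon$ is a constant of modulus 1. The factor $h^{3/2}$ comes from $\partial_r=-ih\,\partial_t$ and from the scaling of $w$. The first harmonic of the real function $B_j(\cdot,0)$ therefore has the amplitude in (17), with $\Theta=2|\Theta_*|$.

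### 5. The constant is not zero

Suppose that $\Theta_*=0$. Write

$$
Z_0^+-Z_0^-=g\;\partial_rZ_0^-+\Omega_0\,\big(-1/\partial_r\psi_0^-,\;0\big),\qquad
g=\frac{\psi_0^+-\psi_0^-}{\partial_r\psi_0^-},
$$

where $\partial_r\psi_0^-=-3/(2r)+O(r^{-2})$. The derivative of the inner map sends $\partial_rZ_0^-(r)$ to $\partial_rZ_0^-(r+i)$. By (C10) and (C11),

$$
g(r+i)-g(r)=O\big(x^2|\Omega_0|+x|\Delta|^2\big)=O(e^{-9x}).
$$

Lemma 5 gives $g=O(e^{-2\pi x})$. With (C6), for real $x\ge r_*$,

$$
\chi^-(x)-\chi^-(-x)=O(x^{-1}e^{-2\pi x}).
$$

Integrate $r^{2n-1}\chi^-(r)$ around the lower half of the annulus $r_*\le|r|\le r_1$, and let $r_1\to\infty$. On the large semicircle use the asymptotic expansion. The odd positive powers of $r$ integrate to zero, and only the term $\chi_n/r$ contributes in the limit. Therefore

$$
\pi\chi_n\le\int_{r_*}^\infty x^{2n-1}\,|\chi^-(x)-\chi^-(-x)|\,dx+O(r_*^{2n})=O\big((2n-2)!\,(2\pi)^{-2n}\big).
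$$

For large $n$ this contradicts (C7). Hence $\Theta>0$. ∎
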